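\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\pay}{\mathit{pay}}

\title{Dividing Bads is Hard for a Simple Reason:\\ Short Proofs on the Complexity of Competitive Chore Division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chaudhury, Garg, McGlaughlin and Mehta proved that computing a competitive equilibrium of an exchange market with chores and linear disutilities is PPAD-hard, even under conditions that guarantee existence. Their reduction passes prices through logarithmically many layers of amplification gadgets. We give a reduction from the same problem that needs no amplification. Its analysis consists of counting the agents who must do a chore and the agents who may do it. The conclusion is also stronger: all disutilities lie in $[1,2]$, no chore is forbidden to any agent, and hardness persists for a constant approximation factor.

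We also give short proofs of their two companion theorems. Existence under their conditions follows from one application of Kakutani's theorem. Deciding existence in general is strongly NP-hard with equal earnings, and we obtain this for every constant approximation factor instead of factors above $11/12$.
\end{abstract}

\section{Introduction}

In an exchange market for chores, every agent brings some divisible tasks that she wants done, and pays for them by working at the market prices. With goods and linear utilities, an equilibrium can be found in strongly polynomial time~\cite{GV19}. The main theorem of Chaudhury, Garg, McGlaughlin and Mehta~\cite{CGMM20} says that with chores and linear disutilities the problem is PPAD-hard. The only proofs that we know are the original one and its extension to approximate equilibria in~\cite{CGMM22b}. They join many two-chore markets into long chains, and keep these markets apart by forbidding almost every chore to every agent.

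A small example suggests a different route. Take a chore $b_0$ of price $1$ and a chore $b$ of price $1+z$, where $0<z<1$. For $h=0,\dots,N-1$, let agent $h$ have disutility $1$ for $b_0$ and $1+h/N$ for $b$. Agent $0$ has to earn $1$, and each of the others has to earn $1/N$. As $z$ grows, the agents move to $b$ one at a time, so the money they earn from $b$ is a staircase:
\[
1+z-\tfrac1N\ \le\ \text{money earned from } b\ \le\ 1+z .
\]
Thus they do almost exactly one unit of $b$, \emph{whatever the value of $z$}. If $b$ has unit supply, then changing the earning of agent $0$ by more than $1/N$ leaves no price in $(1,2)$ at which these agents clear $b$. A tiny signal therefore drives the price to an end of its range. This raises two questions.
\medskip

\noindent\textbf{Question 1.} Does this effect alone give PPAD-hardness?
\medskip

\noindent\textbf{Question 2.} Do the two companion theorems of~\cite{CGMM20}, on the existence of equilibria, have equally direct proofs?
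\medskip

We answer both positively. The three theorems rest on the same outside results as in~\cite{CGMM20}: the NP-hardness of 3-SAT, Kakutani's theorem, and the PPAD-hardness of normalized polymatrix games.

\subsection{Model and Notation}

Let $A$ be a set of agents and $B$ a set of divisible chores. Agent $a$ has disutility $d(a,b)>0$ per unit of chore $b$ and owns $w(a,b)\ge0$ units of it. Every chore has positive \emph{supply} $s(b)=\sum_a w(a,b)$. Given a threshold $\tau$, chore $b$ is \emph{allowed} for $a$ if $d(a,b)<\tau$, and \emph{forbidden} otherwise. At prices $p$, the \emph{pain per buck} of $b$ for $a$ is $d(a,b)/p(b)$.

\begin{problem}\textbf{(Chore Division)}\label{prob:cd}

\noindent\textbf{Given:} $A$, $B$, $d$, $w$ and $\tau$.\\
\textbf{Find:} A \emph{competitive equilibrium}, that is, $p\in\R^B_{>0}$ and $X\in\R^{A\times B}_{\ge0}$ such that
\begin{enumerate}
\item[(E1)] if $X_{ab}>0$, then $b$ is allowed for $a$ and has the least pain per buck among her allowed chores;
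\item[(E2)] every agent $a$ earns $\sum_b X_{ab}\,p(b)=e(a)$, where $e(a)=\sum_b w(a,b)\,p(b)$;
\item[(E3)] $\sum_a X_{ab}=s(b)$ for every chore $b$.
\end{enumerate}
\end{problem}

In (E1) an agent compares only her allowed chores. This agrees with the optimal bundles of~\cite[Section~1.2.2]{CGMM20} and with~\cite{CGMM22b}, where forbidden chores have infinite disutility.\footnote{The problem statement in~\cite{CGMM20} can also be read as comparing against forbidden chores. Both of our hardness proofs are valid under either reading, but the existence theorem needs the one adopted here. Indeed, let $a_1$ own one unit of $b_2$ and $a_2$ own three units of $b_1$, with $d(a_i,b_i)=1$ and the other disutilities equal to $\tau=2$. Then $p(b_2)=3p(b_1)$ is forced, and $a_1$ would prefer the forbidden chore $b_2$.}
\medskip

\noindent\textbf{Approximate Equilibria.} Write $\pay(b)=p(b)\sum_a X_{ab}$ for the total money earned from chore $b$. For $0<\rho\le1$, a \emph{$\rho$-competitive equilibrium} satisfies (E1), (E2) and $\rho\,s(b)\le\sum_aX_{ab}\le s(b)/\rho$ for all $b$. In terms of money, the last requirement reads
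\begin{equation}\label{eq:clear}
\rho\, s(b)\,p(b)\ \le\ \pay(b)\ \le\ s(b)\,p(b)/\rho .
\end{equation}
Multiplying all prices in Problem~\ref{prob:cd} by a positive number preserves these conditions.
\medskip

\noindent\textbf{Fixed and Equal Earnings.} In the variant with \emph{fixed earnings} there are no endowments, all supplies are $1$, and the numbers $e(a)$ are part of the input. With \emph{equal earnings}, $e(a)=1$ for all $a$. Up to scaling of prices, this is Problem~\ref{prob:cd} with $w(a,b)=1/|A|$. Hardness for equal earnings therefore carries over to both of the other models.

\subsection{Technical Overview}

We state the results in the order of~\cite{CGMM20}. The main one is Theorem~\ref{thm:ppad}.

\subsubsection{NP-Hardness of Deciding Existence}

\begin{theorem}\label{thm:np}
Fix $\rho\in(0,1]$. For chore division with equal earnings, it is strongly NP-hard to distinguish instances that have a competitive equilibrium from instances that have no $\rho$-competitive equilibrium.
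\end{theorem}

This is proved in~\cite{CGMM20} for $\rho>11/12$. We keep the principle of that reduction: the agents of an unsatisfied clause are drawn away to better paid chores. However, all our allowed disutilities equal $1$, and the equilibrium price of a chore is just the number of agents sent to it. This removes the small parameters and the case analysis.

\subsubsection{Existence under Two Conditions}

The \emph{disutility graph} joins each agent to her allowed chores. The conditions of~\cite{CGMM20} are as follows.
\begin{description}
\item[Condition 1.] The components of the disutility graph are complete bipartite graphs, with nonempty sides $A_k\subseteq A$ and $B_k\subseteq B$ for $k\in[r]$.
\item[Condition 2.] The \emph{exchange graph} is strongly connected. It has vertex set $[r]$, and an arc $(k,l)$ whenever each chore of $B_l$ is owned in positive amount by some agent of $A_k$.
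\end{description}

\begin{theorem}\label{thm:exist}
Under Conditions 1 and 2, a competitive equilibrium exists.
\end{theorem}

The proofs in~\cite{CGMM20,CGMM22a} nest Brouwer's theorem inside Kakutani's. The inner fixed point keeps the money of every component balanced as prices change. We make the total price of a component a separate coordinate, so that balance is needed only at the final fixed point.

\subsubsection{PPAD-Hardness under the Conditions}

\begin{theorem}\label{thm:ppad}
Finding a competitive equilibrium is PPAD-hard on instances that satisfy Conditions 1 and 2. This holds even if every chore is allowed for every agent, all disutilities lie in $[1,2]$, and a $(1-1/\mathrm{poly}(|B|))$-competitive equilibrium is accepted.
\end{theorem}

\paragraph{Idea of the Reduction.} We want the price of a chore to respond to a signal carried by the earnings of those who do it. The obstacle is that clearing compares these earnings with $s(b)p(b)$, which itself moves with the price. In~\cite{CGMM20} this movement is made negligible by confining the price to a very narrow range. The range must then be widened again, by a factor of $3/2$ in each of $\Theta(\log n)$ layers, and the price levels of all the small markets must be shown to agree.

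We cancel the movement instead. A variable $z_j\in[0,1]$ is represented by one chore $b_j$ of price $1+z_j$. The staircase from the example gives
\[
\pay(b_j)\approx s(b_j)\,p(b_j)+f_j(z)\qquad\text{when } 0<z_j<1,
\]
where $f_j$ is any prescribed affine function with nonnegative coefficients and nonpositive constant term. Clearing now tests the sign of $f_j(z)$ directly. There are no layers and no price levels to equalize, and Conditions 1 and 2 are trivial because there is one component. The cost is a larger number of agents. A game with $n$ players becomes a market with $2n+1$ chores and $O(n^4)$ agents, compared with $O(n\log n)$ chores and $O(n^2)$ agents in~\cite{CGMM20}.

\subsection{Further Related Work}

The competitive approach to chore division is due to Bogomolnaia et al.~\cite{BMSY17}. Versions of the results of~\cite{CGMM20} were published in~\cite{CGMM22a,CGMM22b}. For fixed earnings without forbidden chores, Liu et al.~\cite{LMTYZ26} and Kroer, Mehta and Nan~\cite{KMN26} recently showed that computing an exact equilibrium is CLS-complete.

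Several of our ingredients have precedents. Encoding strategies by prices confined to an interval goes back to Chen et al.~\cite{CDDT09}. The basic market of~\cite{LMTYZ26} measures prices against a reference chore, and has the disutility pattern of our agents $a_{j,0}$ and $\overline a$. Each amplification gadget of~\cite{CGMM20} contains an agent who switches chores in the middle of the price range, and she can be seen as a single step of our staircase. For indivisible chores, the hardness proof in~\cite{Shah26} uses agents indexed by a fine grid of thresholds, together with a term that cancels a group's own coordinate. Problem~\ref{prob:ts} below is a weighted form of the threshold games of Papadimitriou and Peng~\cite{PP21}, who also use feedback to implement subtraction. In the existence proof, the player who sets prices is from Arrow and Debreu~\cite{AD54}, and trimming the price simplex is a standard device.

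\paragraph{Organization of the Paper.} Sections~\ref{sec:np}, \ref{sec:exist} and~\ref{sec:ppad} prove Theorems~\ref{thm:np}, \ref{thm:exist} and~\ref{thm:ppad}, respectively. They can be read in any order.

\section{Complexity of Deciding Whether an Equilibrium Exists}\label{sec:np}

We reduce from 3-SAT. Fix an integer $K>6/\rho^2$. Given a formula $I$ with three literals per clause, we build an instance $E(I)$ with equal earnings.

\paragraph{Variable Gadgets.} Every literal $\ell$ has a chore $b_\ell$ and one agent who is allowed only $b_\ell$. Every variable $x$ has $K$ further agents who are allowed exactly $b_x$ and $b_{\neg x}$.

\paragraph{Clause Gadgets.} Every clause $C$ has a chore $b_C$. For each of its three literals $\ell$, it has an agent $a_{C,\ell}$ who is allowed exactly $b_C$ and $b_\ell$.
\medskip

All allowed disutilities are $1$, and all others equal $\tau=|A|$. Thus (E1) says that each agent works only on her highest priced allowed chores.

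\begin{lemma}\label{lem:sound}
If $E(I)$ has a $\rho$-competitive equilibrium, then $I$ is satisfiable.
\end{lemma}
\begin{proof}
For each variable $x$ we have $\pay(b_x)+\pay(b_{\neg x})\ge K$. Choose one literal $\ell\in\{x,\neg x\}$ with $\pay(b_\ell)\ge K/2$ and make it false. This defines an assignment.

Consider a clause $C$. By~\eqref{eq:clear}, some agent $a_{C,\ell}$ works on $b_C$, so $p(b_\ell)\le p(b_C)$. Only three agents are allowed $b_C$, so $\pay(b_C)\le3$. Using~\eqref{eq:clear} twice,
\[
\pay(b_\ell)\le\frac{p(b_\ell)}{\rho}\le\frac{p(b_C)}{\rho}\le\frac{\pay(b_C)}{\rho^2}\le\frac3{\rho^2}<\frac K2 .
\]
Hence $\ell$ is true, and $C$ is satisfied.
\end{proof}

\begin{lemma}\label{lem:complete}
If $I$ is satisfiable, then $E(I)$ has a competitive equilibrium.
\end{lemma}
\begin{proof}
Fix a satisfying assignment. Send every agent with a single allowed chore to that chore, and the $K$ agents of each variable to the chore of its false literal. Send $a_{C,\ell}$ to $b_C$ if $\ell$ is true, and to $b_\ell$ otherwise. Every chore receives at least one agent. Let its price be the number of agents it receives, and split it equally among them. Then (E2) and (E3) hold.

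The chores of true literals have price $1$, those of clauses have price $1$, $2$ or $3$, and those of false literals have price above $K>3$. So each agent is on a highest priced allowed chore, which is (E1). Her pain per buck is at most $1\le\tau/p(b)$ for all $b$, so she does not prefer a forbidden chore either.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
The instance $E(I)$ is built in polynomial time, and its only numbers are $1$ and $|A|$. Lemmas~\ref{lem:sound} and~\ref{lem:complete} complete the proof.
\end{proof}

\section{Existence of an Equilibrium under the Conditions}\label{sec:exist}

We use Kakutani's theorem~\cite{Kak41}: a correspondence from a nonempty compact convex subset of $\R^n$ to itself has a fixed point if its graph is closed and its values are nonempty and convex.

Consider an instance that satisfies Conditions 1 and 2. By changing the unit of each chore, while keeping the same allowed pairs, we may assume that all supplies are $1$. Let $d_{\min}$ and $d_{\max}$ be the least and greatest allowed disutilities, and put $\delta=d_{\min}/(2|B|\,d_{\max})$.

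\paragraph{The Domain.} A point of the domain is a triple $(\lambda,q,y)$, where
\begin{itemize}
\item $\lambda$ is a probability vector on $[r]$, giving the total price of each component;
\item $q$ lies in $Q=\{q\in[\delta,1]^B:\sum_{b\in B_k}q(b)=1\text{ for all }k\}$, giving relative prices within components;
\item for each $k$ and $a\in A_k$, $y_a$ is a probability vector on $B_k$, giving the shares in which $a$ earns her money.
\end{itemize}
This is a nonempty polytope. For $a\in A$ and $b\in B_k$, define
\[
p(b)=\lambda_k\,q(b),\qquad e(a)=\sum_{b'\in B}w(a,b')\,p(b'),\qquad g(b)=p(b)-\sum_{a'\in A_k}y_{a'b}\,e(a').
\]
Since supplies are $1$, we have $\sum_a e(a)=\sum_b p(b)=1$.

\paragraph{The Correspondence.} Let $\phi(\lambda,q,y)$ consist of the points $(\lambda',q',y')$ of the domain such that
\begin{itemize}
\item[$\mathbf P_1$:] $\lambda'_k=\sum_{a\in A_k}e(a)$ for every $k$;
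\item[$\mathbf P_2$:] $q'$ maximizes $\sum_b q'(b)\,g(b)$ over $Q$;
\item[$\mathbf P_3$:] $y'_a$ minimizes $\sum_{b\in B_k}y'_{ab}\,d(a,b)/q(b)$, for every $k$ and $a\in A_k$.
\end{itemize}
Rule $\mathbf P_1$ defines a probability vector continuously. Rules $\mathbf P_2$ and $\mathbf P_3$ optimize linear functions with continuous coefficients over fixed polytopes. Hence $\phi$ has nonempty convex values and a closed graph, and so it has a fixed point $(\lambda,q,y)$.

\begin{lemma}\label{lem:fixed}
At a fixed point, $g(b)=0$ and $p(b)>0$ for every chore $b$.
\end{lemma}
\begin{proof}
Fix $k$. By $\mathbf P_1$, $\sum_{b\in B_k}g(b)=0$. For the first claim it therefore suffices to show $g(b)\ge0$ for each $b\in B_k$.
\begin{itemize}
\item If $q(b)>\delta$, then $\mathbf P_2$ forces $g(b)=\max_{b'\in B_k}g(b')\ge0$.
\item If $q(b)=\delta$, take $b'\in B_k$ with $q(b')\ge1/|B|$. Every $a\in A_k$ has
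\[
d(a,b')/q(b')\le|B|\,d_{\max}<d_{\min}/\delta\le d(a,b)/q(b),
\]
so $y_{ab}=0$ by $\mathbf P_3$. Thus $g(b)=p(b)\ge0$.
\end{itemize}
Next, let $(k,l)$ be an arc of the exchange graph with $\lambda_l>0$. Some agent of $A_k$ owns part of a chore of $B_l$, whose price is at least $\lambda_l\delta>0$. Hence $\lambda_k>0$ by $\mathbf P_1$. Some coordinate of $\lambda$ is positive, so by strong connectivity all of them are. Therefore all prices are positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
At a fixed point, put $X_{ab}=y_{ab}\,e(a)/p(b)$ for allowed pairs, and $X_{ab}=0$ otherwise. Since $p$ is a positive multiple of $q$ on each $B_k$, rule $\mathbf P_3$ gives (E1). Each $y_a$ sums to $1$, which gives (E2). Finally, $g=0$ gives (E3).
\end{proof}

\section{Hardness of Computing an Equilibrium under the Conditions}\label{sec:ppad}

Like~\cite{CGMM20}, we start from the following problem, which Chen, Paparas and Yannakakis~\cite{CPY17} proved to be PPAD-hard.

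\begin{problem}\textbf{(Normalized Polymatrix Game)}\label{prob:game}

\noindent\textbf{Given:} A rational matrix $\M\in[0,1]^{2n\times2n}$ with $\M_{k,2i-1}+\M_{k,2i}=1$ for all $k\in[2n]$ and $i\in[n]$.\\
\textbf{Find:} A vector $x\in\R^{2n}_{\ge0}$ such that, for every $i\in[n]$, we have $x_{2i-1}+x_{2i}=1$ and
\[
\Delta_i(x)>\tfrac1n\implies x_{2i-1}=0,\qquad\qquad \Delta_i(x)<-\tfrac1n\implies x_{2i}=0,
\]
where $\Delta_i(x)=\sum_k x_k(\M_{k,2i}-\M_{k,2i-1})$.
\end{problem}

The market is easiest to describe when all constraints have the following common form. Lemma~\ref{lem:game} rewrites a game in this form.

\begin{problem}\textbf{(Threshold System)}\label{prob:ts}

\noindent\textbf{Given:} Functions $f_j(z)=\sum_{k\in[m]}c_{jk}z_k-t_j$ for $j\in[m]$, with rational $c_{jk},t_j\ge0$, and a rational $\varepsilon\in(0,1]$.\\
\textbf{Find:} A vector $z\in[0,1]^m$ such that, for every $j\in[m]$,
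\[
f_j(z)>\varepsilon\implies z_j=0,\qquad\qquad f_j(z)<-\varepsilon\implies z_j=1 .
\]
\end{problem}

\subsection{Agents and Chores}

Let $I$ be a threshold system. Choose an integer $S$ that exceeds both $t_j+\sum_kc_{jk}$ and $\sum_kc_{kj}$ for every $j$, and put $N=\lceil5S/\varepsilon\rceil$. The instance $E(I)$ has chores $b_0,b_1,\dots,b_m$. It has an agent $a_{j,h}$ for each $j\in[m]$ and $h\in\{0,\dots,N-1\}$, and one further agent $\overline a$.

\paragraph{Disutilities.} For every agent $a$ and every $j\in[m]$, set
\[
d(a,b_0)=1,\qquad\qquad
d(a,b_j)=\begin{cases}1+h/N&\text{if }a=a_{j,h}\text{ for some }h,\\ 2&\text{otherwise.}\end{cases}
\]
Set $\tau=3$. The disutility graph is then a single complete bipartite graph, so Conditions 1 and 2 hold.

\paragraph{Endowments.}
\begin{itemize}
\item Agent $a_{j,0}$ owns $c_{jk}$ units of $b_k$ for each $k\in[m]$, and $S-t_j-\sum_kc_{jk}$ units of $b_0$.
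\item Agent $a_{j,h}$ with $h\ge1$ owns $S/N$ units of $b_0$.
\item Agent $\overline a$ owns $S-\sum_jc_{jk}$ units of $b_k$ for each $k\in[m]$.
\end{itemize}
These amounts are nonnegative by the choice of $S$. Each of $b_1,\dots,b_m$ has supply $S$, and $b_0$ has positive supply.

\subsection{Every Equilibrium of $E(I)$ Gives a Solution}

Fix a $(1-1/N)$-competitive equilibrium of $E(I)$; an exact equilibrium is a special case. Scale the prices so that $p(b_0)=1$, and put $z_j=p(b_j)-1$.

\paragraph{Price Range.} The prices are bounded simply because every chore is done by someone.

\begin{lemma}\label{lem:range}
We have $z\in[0,1]^m$.
\end{lemma}
\begin{proof}
Some agent $a$ works on $b_j$, and some agent $a'$ works on $b_0$. Applying (E1) to both of them, for the chores $b_j$ and $b_0$, gives $1\le d(a,b_j)\le p(b_j)\le d(a',b_j)\le2$.
\end{proof}

\paragraph{The Staircase.} The next lemma is the core of the reduction.

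\begin{lemma}\label{lem:stair}
The vector $z$ solves the threshold system $I$.
\end{lemma}
\begin{proof}
Fix $j\in[m]$. Substituting $p(b_k)=1+z_k$ in the values of the endowments gives
\[
e(a_{j,0})=S+f_j(z),\qquad\qquad e(a_{j,h})=S/N\quad(h\ge1).
\]
Since $p(b_j)\le2$ and $(1-1/N)^{-1}\le1+2/N$, inequality~\eqref{eq:clear} gives
\begin{equation}\label{eq:err}
\bigl|\pay(b_j)-S(1+z_j)\bigr|\le4S/N .
\end{equation}

\emph{Suppose $z_j>0$. We count the agents who must do $b_j$.} If $h<Nz_j$, then the pain per buck of $a_{j,h}$ is below $1$ on $b_j$. By Lemma~\ref{lem:range}, it is at least $1$ on every other chore. So she earns all her money from $b_j$. This applies to $a_{j,0}$ and to at least $Nz_j-1$ further agents. Hence
\[
\pay(b_j)\ \ge\ S+f_j(z)+(Nz_j-1)\frac SN\ =\ S(1+z_j)+f_j(z)-\frac SN .
\]
By~\eqref{eq:err}, $f_j(z)\le5S/N\le\varepsilon$.

\emph{Suppose $z_j<1$. We count the agents who may do $b_j$.} An agent $a$ who works on $b_j$ weakly prefers it to $b_0$, so $d(a,b_j)\le1+z_j<2$. Thus $a=a_{j,h}$ for some $h\le Nz_j$. Hence
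\[
\pay(b_j)\ \le\ S+f_j(z)+Nz_j\cdot\frac SN\ =\ S(1+z_j)+f_j(z).
\]
By~\eqref{eq:err}, $f_j(z)\ge-4S/N\ge-\varepsilon$.

These are the contrapositives of the two implications in Problem~\ref{prob:ts}.
\end{proof}

\paragraph{Recovering the Strategies.} Given a game $\M$, let $I_\M$ be the threshold system with $m=2n$, $\varepsilon=1/(4n^2)$ and
\[
f_{2i-1}(z)=\sum_{k\in[2n]}\M_{k,2i}\,z_k-\frac n2,\qquad\qquad f_{2i}(z)=z_{2i-1}+z_{2i}-1\qquad(i\in[n]).
\]

\begin{lemma}\label{lem:game}
If $z$ solves $I_\M$, then the vector $x$ with $x_{2i-1}=z_{2i-1}$ and $x_{2i}=1-z_{2i-1}$ solves the game $\M$.
\end{lemma}
\begin{proof}
If $f_{2i}(z)>\varepsilon$, then $z_{2i}=0$ and so $f_{2i}(z)\le0$. If $f_{2i}(z)<-\varepsilon$, then $z_{2i}=1$ and so $f_{2i}(z)\ge0$. Both cases are contradictory, so $|z_{2i}-x_{2i}|=|f_{2i}(z)|\le\varepsilon$ for all $i$.

From $\M_{k,2i-1}=1-\M_{k,2i}$ and $\sum_kx_k=n$ we get $\Delta_i(x)=2f_{2i-1}(x)$. The entries of $\M$ lie in $[0,1]$, and $x$ and $z$ differ only in the $n$ even coordinates. Therefore
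\[
\bigl|f_{2i-1}(z)-\Delta_i(x)/2\bigr|\le n\varepsilon=\tfrac1{4n}.
\]
If $\Delta_i(x)>\frac1n$, then $f_{2i-1}(z)>\frac1{4n}\ge\varepsilon$, so $x_{2i-1}=z_{2i-1}=0$. If $\Delta_i(x)<-\frac1n$, then $f_{2i-1}(z)<-\varepsilon$, so $z_{2i-1}=1$ and $x_{2i}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ppad}]
In $I_\M$ all $c_{jk}$ are at most $1$ and all $t_j$ are at most $n$. We may thus take $S=4n$, which gives $N=80n^3$. The instance $E(I_\M)$ has $2n+1$ chores and $160n^4+1$ agents, and is built in polynomial time. Its disutilities lie in $[1,2]$ and no chore is forbidden. It satisfies Conditions 1 and 2, so it has an equilibrium by Theorem~\ref{thm:exist}. By Lemmas~\ref{lem:stair} and~\ref{lem:game}, every $(1-1/N)$-competitive equilibrium yields a solution of the game $\M$ in polynomial time.
\end{proof}

\begin{remark}[Constant error]
The same market shows that finding a $\frac{104}{105}$-competitive equilibrium is PPAD-hard. This needs one further result, which was not used above. A threshold game is a directed graph; put $f_v(z)=\sum_{u\to v}z_u-\frac12$ for each vertex $v$. A $\kappa$-equilibrium is a vector $z$ with entries in $[0,1]$ such that $f_v(z)>\kappa$ implies $z_v\le\kappa$, and $f_v(z)<-\kappa$ implies $z_v\ge1-\kappa$. Finding one is PPAD-hard for every $\kappa<1/6$, even if all in-degrees and out-degrees are at most $2$~\cite[Theorem~4.23]{DFHM24}. Now apply Lemma~\ref{lem:stair} with $\varepsilon=\kappa=1/7$, $S=3$ and $N=105$.
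\end{remark}

\begin{remark}[Approximate earnings]
In~\cite{CGMM22b}, an approximate equilibrium clears all chores exactly and lets each agent $a$ earn $(1\pm\eta)\,e(a)$. Rescaling each bundle so that it earns exactly $e(a)$ gives a $(1-\eta)$-competitive equilibrium. Theorem~\ref{thm:ppad} and the preceding remark therefore hold for that notion as well.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{AD54} K.~J. Arrow and G.~Debreu. Existence of an equilibrium for a competitive economy. \emph{Econometrica}, 22(3):265--290, 1954.

\bibitem{BMSY17} A.~Bogomolnaia, H.~Moulin, F.~Sandomirskiy, and E.~Yanovskaya. Competitive division of a mixed manna. \emph{Econometrica}, 85(6):1847--1871, 2017.

\bibitem{CGMM20} B.~R. Chaudhury, J.~Garg, P.~McGlaughlin, and R.~Mehta. Dividing bads is harder than dividing goods: On the complexity of fair and efficient division of chores. arXiv:2008.00285, 2020.

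\bibitem{CGMM22a} B.~R. Chaudhury, J.~Garg, P.~McGlaughlin, and R.~Mehta. On the existence of competitive equilibrium with chores. In \emph{ITCS}, LIPIcs 215, 41:1--41:13, 2022.

\bibitem{CGMM22b} B.~R. Chaudhury, J.~Garg, P.~McGlaughlin, and R.~Mehta. Competitive equilibrium with chores: Combinatorial algorithm and hardness. In \emph{EC}, 2022. arXiv:2205.11363.

\bibitem{CDDT09} X.~Chen, D.~Dai, Y.~Du, and S.-H. Teng. Settling the complexity of Arrow-Debreu equilibria in markets with additively separable utilities. In \emph{FOCS}, 2009.

\bibitem{CPY17} X.~Chen, D.~Paparas, and M.~Yannakakis. The complexity of non-monotone markets. \emph{Journal of the ACM}, 64(3), 2017. arXiv:1211.4918.

\bibitem{DFHM24} A.~Deligkas, J.~Fearnley, A.~Hollender, and T.~Melissourgos. Pure-Circuit: Tight inapproximability for PPAD. \emph{Journal of the ACM}, 71(5), 2024. arXiv:2209.15149.

\bibitem{GV19} J.~Garg and L.~A. V\'egh. A strongly polynomial algorithm for linear exchange markets. In \emph{STOC}, 2019.

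\bibitem{Kak41} S.~Kakutani. A generalization of Brouwer's fixed point theorem. \emph{Duke Mathematical Journal}, 8(3):457--459, 1941.

\bibitem{KMN26} C.~Kroer, R.~Mehta, and T.~Nan. The complexity of computing a competitive equilibrium in Fisher markets with chores. arXiv:2611.11556, 2026.

\bibitem{LMTYZ26} Q.~Liu, S.~Ma, Y.~Tao, M.~Yang, and W.~Zheng. Competitive equilibrium for linear chores is CLS-complete. arXiv:2611.06589, 2026.

\bibitem{PP21} C.~Papadimitriou and B.~Peng. Public goods games in directed networks. In \emph{EC}, 2021. arXiv:2106.00718.

\bibitem{Shah26} N.~Shah. Computing fair and efficient allocations of indivisible chores is PPAD-complete. arXiv:2612.40895.

\end{thebibliography}
\end{document}
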